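\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Affine toric varieties and finite groups of automorphisms]{On the characterization of affine toric varieties\\ by their finite groups of automorphisms}
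\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: toric varieties, automorphism group, finite abelian group, linearization.}

\begin{abstract}
Let $X$ be an irreducible, not necessarily normal, affine variety of dimension $n$ over an algebraically closed field of characteristic zero. We show that for large $m$ the group $(\ZZ/m)^r$ can act faithfully on $X$ only if $r\le n$. If $r=n$ and $X$ has irregularity zero, then $X$ is toric and the group is the $m$-torsion of an acting torus. The hypothesis on the irregularity cannot be removed in any dimension $n\ge4$. Without any hypothesis, we show that $X$ is toric if and only if the abstract group $\Aut(X)$ contains $(\QQ/\ZZ)^n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero, possibly countable. Varieties are irreducible. An affine variety $X$ of dimension $n$ is toric if the torus $T=\GM^n$ acts on it faithfully. We do not require $X$ to be normal, and we call the image of $T$ in $\Aut(X)$ an acting torus. Its $m$-torsion subgroup $T[m]$ is isomorphic to $(\ZZ/m)^n$.

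A natural problem is to recognize toric varieties from their automorphism groups. For uncountable $\KK$, it is proved in \cite{CRX} that the abstract group $\Aut(\AF^n)$ determines $\AF^n$ among affine varieties. By \cite{RvS}, a normal affine toric variety other than the torus is determined in the same way among normal affine varieties, and \cite{DLR} decides when this persists among all affine varieties. These results start from an isomorphism with the entire automorphism group of a given toric variety, and their first task is to produce a torus action from it. In this paper we show that, once the dimension is prescribed, finite subgroups suffice to produce the torus.

Large finite abelian groups have been studied in several neighbouring settings. For compact manifolds, their rank is bounded in \cite{MS} in terms of the dimension and the Betti numbers, and \cite{Mu} asks whether faithful actions of $(\ZZ/m)^r$ for arbitrarily large $m$ force $r$ to be at most the dimension. For birational actions on a variety of dimension $n$, it is proved in \cite{Go} that $r\le 2n$, with equality only for varieties birational to abelian varieties. A rationally connected variety with a faithful action of $(\ZZ/p)^n$, for a large prime $p$, is rational \cite{Xu}, and a variety of Fano type with a large abelian group of rank $n$ is crepant birational to a toric one \cite{Mo}. The last three conclusions are birational, so they do not distinguish between rational affine varieties. The closest biregular result that we know is in \cite{KRS}: if $(\ZZ/p)^n$ acts faithfully on a smooth quasi-projective variety of dimension $n$ with finite Picard group and Euler characteristic prime to $p$, then the identity component of its centralizer is a torus of dimension at most $n$. That result gives no lower bound for the dimension of this torus.

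We say that $X$ has irregularity zero if every rational map from $X$ to an abelian variety is constant. This holds for unirational varieties, and so for toric ones. Our main result is the following.

\begin{introthm}\label{thmA}
Let $X$ be an affine, not necessarily normal, variety of dimension $n$. There is an integer $m_0$ such that the following holds for every subgroup $G\simeq(\ZZ/m)^r$ of $\Aut(X)$ with $m\ge m_0$.
\begin{enumerate}
\item We have $r\le n$.
\item If $r=n$ and $X$ has irregularity zero, then $X$ is toric and $G=T[m]$ for an acting torus $T$.
\end{enumerate}
Moreover, for every $n\ge4$ there is a smooth non-rational affine variety of dimension $n$ on which $(\ZZ/m)^n$ acts faithfully for all $m$.
\end{introthm}

Thus a single finite subgroup detects the toric structure. The hypothesis on the irregularity disappears if the finite subgroups commute with each other.

\begin{introthm}\label{thmB}
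Let $X$ be an affine, not necessarily normal, variety of dimension $n$. Let $\Gamma\subset\Aut(X)$ be a commutative subgroup containing $(\ZZ/m)^n$ for infinitely many $m$. Then $X$ is toric and $\Gamma$ lies in an acting torus. In particular, $X$ is toric if and only if $\Aut(X)$ has a subgroup isomorphic to $(\QQ/\ZZ)^n$.
\end{introthm}

For instance, if the automorphism group of an affine toric variety of dimension $n$ merely embeds into $\Aut(Y)$, with $Y$ affine and $\dim Y\le n$, then $Y$ is toric.

The difficulty is that $\Aut(X)$ is not an algebraic group, and the degrees of the elements of $G$ are not bounded. We use instead the invariants of $X$ that stay fixed as $G$ varies. The Betti numbers force $X$ to have the cohomology of a torus. The multiplicities force a fixed point to be a toric singularity. The cotangent bundle of a compactification then forces this local toric chart to be global. Our constant $m_0$ is not effective.

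\section{Preliminaries}

Until the final proofs of Theorems~\ref{thmA} and~\ref{thmB} we work over $\CC$. Throughout, $p$ is a prime, $q$ is a power of $p$, and $\FF=\ZZ/p$. For an affine semigroup $S$ generating a lattice $M$, we write $X_S=\spec\CC[S]$ and denote the monomials by $\chi^u$, $u\in M$.

\subsection{Bounded families}

We let $X$ vary among the closed subvarieties of a fixed affine space that are defined by equations of at most a fixed degree. A quantity is \emph{bounded} if it has an upper bound depending only on these two data, and not on $p$ or on the group acting. We say that $q$ is \emph{large} if it exceeds a suitable bound of this kind. When $X$ is a single variety, anything chosen independently of the group counts as bounded.

The symbol $q'$ denotes a divisor of $q$ with $q/q'$ bounded, which we allow to decrease finitely many times in a proof. Thus a subgroup of bounded index of $(\ZZ/q)^r$ contains $(\ZZ/q')^r$. We will use two facts due to Minkowski. Finite subgroups of $\GL_d(\ZZ)$ have order bounded in terms of $d$, and a matrix of finite order over $\ZZ_{(p)}$ that is congruent to the identity modulo $q'\ge3$ is the identity.

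\begin{lemma}\label{bounded}
Let $X$ be as above, of dimension $n$.
\begin{enumerate}[$(i)$]
\item The multiplicities of $X$, and the rank and the torsion of $H_*(X;\ZZ)$, are bounded. The statement on homology also holds for reducible $X$.
\item There is a Whitney stratification $X=X_n\supset X_{n-1}\supset\cdots$ by $\Aut(X)$-stable closed subsets of bounded degree, with $X_{n-1}$ the singular locus.
\item If $X$ is normal, $x\in X$ and $f\in\mm_x\setminus\mm_x^2$, then the divisor of $f$ has bounded multiplicity at $x$.
\item The smooth locus of $X$ has a smooth projective compactification $\overline X$ with simple normal crossing boundary $D$ such that a non-zero section of $\Omega^d_{\overline X}(\log D)^{\otimes \ell}$ vanishes along any prime divisor to order at most $c\ell$, with $c$ bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplicities are at most the degree, and an algebraic family contains finitely many topological types. This gives $(i)$. For $(ii)$, take the canonical stratification \cite{Te}, obtained by successively removing singular loci and the closures of the loci where the Whitney conditions fail. These loci are defined by first order formulas, so their degrees are bounded.

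For $(iii)$, the condition that the multiplicity is at least $j$ depends only on $f$ modulo $\mm_x^j$. Hence the triples $(X,x,\bar f)$, with $0\ne\bar f\in\mm_x/\mm_x^2$, such that some lift of $\bar f$ satisfies this condition form a constructible subset of a parameter space. These subsets decrease with $j$. Their intersection is empty by Izumi's theorem \cite{Re}, which bounds the multiplicity of $f$ at a fixed normal point linearly in its $\mm_x$-adic order. Since $\CC$ is uncountable, one of them is empty.

For $(iv)$, resolution of singularities and Noetherian induction on the parameter space give finitely many smooth families of pairs $(\overline X,D)$. So there is a very ample line bundle $L$ of bounded degree such that each $\Omega^d_{\overline X}(\log D)$ embeds in a direct sum of copies of $L$. The order of vanishing is then at most $\ell L^n$.
\end{proof}

\subsection{Topology, Hodge theory and log Kodaira dimension}

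An affine algebraic set of dimension $d$ has the homotopy type of a finite complex of dimension at most $d$. For this and the basic properties of Whitney stratifications we refer to \cite{GM}. We use the mixed Hodge structures of \cite{De} freely. In particular, logarithmic forms on a smooth variety inject into its cohomology.

\begin{lemma}\label{units}
Let $X$ be a normal variety. If $H^1(X;\QQ)$ is of type $(1,1)$, then $\OO(X)^*/\CC^*= H^1(X;\ZZ)$. The hypothesis holds if $X$ has irregularity zero.
\end{lemma}

\begin{proof}
By normality, $X$ has the same units as its smooth locus and $H^1(X;\ZZ)$ injects into the cohomology of the latter. There an integral class of type $(1,1)$ is represented by a logarithmic form with integral periods, hence by $d\log w/2\pi i$ for a unit $w$, unique up to a scalar. The weight one part of $H^1$ comes from the Albanese variety of a smooth compactification.
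\end{proof}

We need three deeper results. We write $\bar\kappa$ for the log Kodaira dimension of a resolution.

\begin{theorem}[{\cite[Theorem 27]{Ka}}]\label{kawamata}
Let $Y\to T$ be a finite surjective morphism from a normal variety to a torus. Then its branch locus is stable under a subtorus $T_0$ of codimension $\bar\kappa(Y)$.
\end{theorem}

Indeed, Kawamata shows that a finite \'etale cover of $Y$ is a bundle, with fibre isogenous to $T_0$, over a finite cover of $T/T_0$. So $Y\to T$ is \'etale over a general coset of $T_0$, and the statement follows from purity of the branch locus.

\begin{theorem}[{\cite[Lemma 7.3]{HMX}}, see also {\cite[Lemma 3.2]{BZ}}]\label{hmx}
For every $n$ there is a rational number $\varepsilon>0$ with the following property. If $V$ is smooth projective of dimension at most $n$, $B$ is a reduced simple normal crossing divisor and $K_V+B$ is big, then $K_V+(1-\varepsilon)B$ is big.
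\end{theorem}

The last result is obtained by applying $t$ times the Descent Lemma of \cite[Lemma 1.16]{CKS}, in the form of \cite[Theorem 3.2]{Cat}.

\begin{theorem}\label{descent}
Let $W$ be a smooth projective variety of dimension $2g+t$, let $F$ be a product of $t$ nef classes and let $h$ be an ample class. If $\alpha$ is a real class of type $(g,g)$ with $F\alpha\ne0$ and $F\alpha h=0$, then $(-1)^gF\alpha^2>0$.
\end{theorem}

\subsection{Actions of finite abelian groups}

We first bound the rank of a stabilizer at a singular point.

\begin{lemma}\label{rank}
Let a finite abelian group $H$ act faithfully on an affine variety $Y$, fixing pointwise a subvariety $Z$ of codimension $c$. Let $e$ be the multiplicity of $Y$ along $Z$. Then $H$ has a subgroup $K$ of order at most $e$ such that $H/K$ is generated by $c$ elements.
\end{lemma}

\begin{proof}
Let $(R,\mm)$ be the local ring of $Y$ along $Z$. Since $\mm$ is generated by semi-invariants, there are semi-invariants $f_1,\dots,f_c\in\mm$ whose classes in $\mm/\mm^2$ are algebraically independent in the associated graded ring. Let $K$ be the common kernel of their characters. The $K$-invariant part of $R/\mm^j$ has length at least $\binom{j-1+c}{c}$. As $R$ is a domain on which $K$ acts faithfully, every character of $K$ is the character of some non-zero $h\in R$. By the Artin--Rees lemma, $(\mm^{j+j_0}:h)\subset\mm^j$ for some $j_0$ and all $j$. So every isotypic part of $R/\mm^{j+j_0}$ has length at least $\binom{j-1+c}{c}$. Letting $j$ grow, we obtain $|K|\le e$.
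\end{proof}

The next lemma is an easy case of the results in \cite{CMPS}. We use Smith's inequality $\dim H^*(Y^G;\FF)\le\dim H^*(Y;\FF)$, valid for every finite $p$-group $G$.

\begin{lemma}\label{stabilizers}
Let a finite abelian $p$-group $G$ of bounded rank act on a smooth variety $Y$, with $\dim Y$ and $\dim H^*(Y;\FF)$ bounded. Then the number of distinct stabilizers is bounded.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. Let $E=G[p]$, and filter $Y$ by the rank of the stabilizers in $E$. The equivariant Euler classes of the normal bundles are not zero divisors, so the Gysin sequences split into short exact sequences \cite{Du}. Each stabilizer in $E$ therefore contributes an independent class of degree at most $2\dim Y$ to $H^*_E(Y;\FF)$, and their number is bounded. A point with non-trivial stabilizer in $G$ lies on a component of $Y^{E'}$ for one of these stabilizers $E'\neq1$, and its stabilizer preserves that component. By Smith's inequality, we conclude by induction on $\dim Y$.
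\end{proof}

For $G=(\ZZ/q)^r$, the Chern classes of a basis of characters generate a polynomial subring $P=\FF[x_1,\dots,x_r]$ of $H^*(G;\FF)$. The following lemma is a variant of the lower bounds for free actions in \cite{Br,Car,ABIM}, and its proof is the ghost map argument familiar in that subject.

\begin{lemma}\label{ghost}
Let $G=(\ZZ/q)^r$ with $r\ge1$. Let $C$ be a complex of $\FF G$-modules such that $H^*(G;C)$ is finite dimensional, $\dim H^j(C)<q$ for all $j$, and $H^j(C)=0$ unless $0\le j\le r$.
\begin{enumerate}[$(i)$]
\item The map $H^*(G;H^0(C))\to H^*(G;C)$ is surjective. If $H^0(C)=0$, then $C$ is acyclic.
\item Let $y\in P$ be a non-zero linear form. Every class in $H^*(G;C)$ is the image of a class in $H^*(G;\tau_{\le1}C)$ killed by a power of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a module of dimension less than $q$. The norm element $(\gamma-1)^{q-1}$ of each cyclic factor $\langle\gamma\rangle$ kills $V$. Computing with the tensor product of the periodic resolutions, we see that $H^*(G;V)$ is the tensor product of $P$ with the cohomology of a Koszul complex. So it is free over $P$.

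Complete $y=y_1$ to a basis $y_1,\dots,y_r$ of linear forms. In the derived category, let $L_0=\FF$ and let $L_i\to L_{i-1}$ be the fibre of $y_i^{a_i}\colon L_{i-1}\to L_{i-1}[2a_i]$. Inductively $H^*(G;C\otimes L_{i-1})$ is finite dimensional, and we choose $a_i$ so that $y_i^{a_i}$ kills it. Then all the maps $H^*(G;C\otimes L_i)\to H^*(G;C\otimes L_{i-1})$ are surjective. On the other hand, the maps $H^*(G;V\otimes L_i)\to H^*(G;V\otimes L_{i-1})$ are zero, because the $y_i^{a_i}$ form a regular sequence on $H^*(G;V)$.

Taking $V=H^j(C)$, we find that the image of a class of $H^*(G;\tau_{\le j}C\otimes L_j)$ in $H^*(G;\tau_{\le j}C\otimes L_{j-1})$ comes from $H^*(G;\tau_{\le j-1}C\otimes L_{j-1})$. Starting with $j=r$, every class of $H^*(G;C)$ thus comes from $H^*(G;\tau_{\le1}C\otimes L_1)$. This proves $(ii)$, and one more step gives the surjectivity in $(i)$. Finally, if $C$ is not acyclic, its lowest cohomology module has non-zero invariants, so $H^*(G;C)\ne0$.
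\end{proof}

We apply this to the cochains of a pair $(Y,Y')$ such that $G$ acts freely on $Y\setminus Y'$. In that case $H^*(G;C)=H^*(Y/G,Y'/G;\FF)$ is finite dimensional.

\section{Proof of Theorem A}

We begin with the topology of free actions. We call a map a \emph{$p$-equivalence} if it induces an isomorphism on cohomology with coefficients in $\FF$. All our spaces have finitely generated homology, so the same then holds over $\ZZ_{(p)}$ and over $\QQ$.

\begin{lemma}\label{free}
Let $(\ZZ/q)^s$ act freely on an affine variety $Z$ of dimension $s$. Assume that $\dim H^*(Z;\FF)$ and the order of the $p$-primary torsion of $H_1(Z;\ZZ)$ are bounded, and that $q$ is large. Then a subgroup $G=(\ZZ/q')^s$ has the following properties.
\begin{enumerate}[$(i)$]
\item There is an equivariant $p$-equivalence $Z\to(S^1)^s$, where $G$ acts on the target as its $q'$-torsion subgroup.
\item Let $\pi\colon Z\to Q$ be a morphism to a semi-abelian variety that is equivariant for a homomorphism $G\to Q$ and is an isomorphism on $H^1(\,\cdot\,;\ZZ_{(p)})$. Then $\pi$ is a $p$-equivalence and $G$ maps isomorphically onto $Q[q']$.
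\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Let $a$ be the order of the $p$-primary torsion of $H_1(Z;\ZZ)$. We choose $G$ acting trivially on $H_1(Z;\ZZ_{(p)})$. The obstruction to extending a character of $\pi_1(Z)$ of order dividing $a$ to $\pi_1(Z/G)$ lies in $H^2(G;\CC^*)$. It is an alternating bicharacter killed by $a$, so it vanishes once we replace $G$ by $aG$. Taking Chern classes of these characters, we see that every $p$-primary torsion class $\xi\in H^2(Z;\ZZ)$ comes from $Z/G$. By Lemma~\ref{ghost}~$(i)$, the map $H^2(G;\FF)\to H^2(Z/G;\FF)$ is onto, so $\xi$ vanishes modulo $p$. Hence the finite group of these classes is $p$-divisible, and so trivial. Thus $H^1(Z;\FF)=H^1(Z;\ZZ)\otimes\FF$.

Consider the transgression $\delta\colon H^1(Z;\ZZ)\to H^2(G;\ZZ)=\operatorname{Hom}(G,S^1)$. Modulo $p$, its image is a space $L$ of linear forms in $P$. For $C=C^*(Z;\FF)$ we have an exact sequence
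\[
0\to H^*(G;\FF)/(L)\to H^*(G;\tau_{\le1}C)\to H^{*-1}(G;\FF)\otimes H^1(Z;\FF).
\]
A linear form $y\notin L$ would act injectively on both ends. Lemma~\ref{ghost}~$(ii)$ would then give $H^*(Z/G;\FF)=0$, which is absurd. So $\delta$ is surjective. This means that every character of $G$ defines a topologically trivial line bundle on $Z/G$. Hence there is an equivariant map $\varphi\colon Z\to K=(S^1)^s$.

Regard $\varphi$ as an inclusion. The cohomology of $(K,Z)$ lies in degrees $1,\dots,s+1$. The invariants of $H^1(K,Z;\FF)$ form the kernel of $H^1(K/G;\FF)=\operatorname{Hom}(G,\FF)\to H^1(Z/G;\FF)$, which is zero since $Z$ is connected. So $H^1(K,Z;\FF)=0$, and Lemma~\ref{ghost}~$(i)$, applied after a shift, proves $(i)$.

For $(ii)$, the map $\pi$ is a $p$-equivalence because both cohomology rings are exterior algebras on $H^1$. The character of an equivariant map $Z\to S^1$ depends only on its homotopy class. A power, prime to $p$, of each component of $\varphi$ is homotopic to the composition of $\pi$ with a continuous character of $Q$. So $G\to Q$ is injective, and its image is $Q[q']\simeq(\ZZ/q')^s$.
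\end{proof}

Let now a finite abelian group $G$ act on $X$. Fix a filtration of $X$ by a bounded number of $G$-stable closed subsets $X_i$ of bounded degree, with smooth differences. Unless stated otherwise, it is that of Lemma~\ref{bounded}~$(ii)$. A \emph{stratum} is the union of the $G$-translates of a connected component of one of the smooth sets
\[
X_{i,H}=\{x\in X_i\setminus X_{i-1}\mid G_x=H\}.
\]
For a stratum $Z$ we put $\partial Z=\overline Z\setminus Z$.

\begin{proposition}\label{topology}
Let $G=(\ZZ/q)^r$ act faithfully on $X$, with $r\ge n=\dim X$ and $q$ large. Then $r=n$, and the following hold.
\begin{enumerate}[$(i)$]
\item There is a unique closed stratum $Z_0$. Every other stratum satisfies $H^*(\overline Z,\partial Z;\FF)=0$, and $Z_0\hookrightarrow X$ is a $p$-equivalence.
\item Let $s=\dim Z_0$ and let $H$ be the stabilizer of the points of $Z_0$. Then $H$ contains $(\ZZ/q')^{n-s}$, and $G/H$ contains a subgroup $(\ZZ/q')^s$ whose action on $Z_0$ satisfies Lemma~\ref{free}. In particular, $s=b_1(X)$.
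\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $r\le n+1$. By Lemma~\ref{stabilizers} there are boundedly many stabilizers. The set $X_{i,H}$ is the complement in $X_i^H$ of the union of $X_{i-1}^H$ and the sets $X_i^{H'}$, for stabilizers $H'\supsetneq H$. By Smith's inequality and the Mayer--Vietoris sequence, $\dim H^*(\overline Z,\partial Z;\FF)$ is bounded for all strata $Z$, say by $b$.

Let $Z$ be a stratum of dimension $d$ with stabilizer $H$. In a suitable basis of $G$, the group $H$ is the product of subgroups of the cyclic factors, of orders $h_1\ge\dots\ge h_r$. By Lemma~\ref{rank}, $h_i$ is bounded for $i>n-d$. So $G/H$, which acts freely on $Z$, contains $(\ZZ/q')^{r-n+d}$. Since $\overline Z$ and $\partial Z$ are affine and $\dim\partial Z<d$, the cohomology of $(\overline Z,\partial Z)$ lies in degrees $0,\dots,d$. It vanishes in degree zero unless $Z$ is closed. Lemma~\ref{ghost}~$(i)$ now shows that it vanishes entirely if $Z$ is not closed. After a shift, the same lemma shows that if $Z$ is closed, then $G/H$ contains no subgroup $(\ZZ/q_1)^{d+1}$ with $q_1>b$. As closed strata exist, $r=n$. For a closed stratum with $d<n$ we also get $q/h_{n-d}\le b$, so $H$ contains $(\ZZ/q')^{n-d}$.

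Order the sets $X_{i,H}$ by increasing $i$ and then by decreasing $|H|$. This filters $X$ by closed subsets. By the vanishing just proved, the inclusion of the disjoint union of the closed strata into $X$ is a $p$-equivalence. So this union is connected, and it is a single stratum $Z_0$. Its cohomology over $\ZZ_{(p)}$ is that of $X$, so Lemma~\ref{free} applies.
\end{proof}

We now treat actions with a fixed point. In the next three statements, $X$ is normal of dimension $n\ge1$, the group $G=(\ZZ/q)^n$ acts faithfully and fixes a point $x$, and $q$ is large. By Lemma~\ref{rank} the set $X^G$ is finite, so $Z_0=\{x\}$.

\begin{lemma}\label{local}
There are a pointed saturated affine semigroup $S$ and a rational map $X\dashrightarrow X_S$ that is \'etale at $x$, sends $x$ to the fixed point of the torus $T$ of $X_S$, and is equivariant for an isomorphism $G\simeq T[q]$.
\end{lemma}

\begin{proof}
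Choose semi-invariants $f_1,\dots,f_N\in\OO(X)$ giving a basis of $\mm_x/\mm_x^2$. Let $\Delta_1,\dots,\Delta_J$ be the prime divisors through $x$ on which some $f_i$ vanishes, and let $a_{ij}=\ord_{\Delta_j}f_i$. By Lemma~\ref{bounded}~$(iii)$, the numbers $J$ and $a_{ij}$ and the multiplicities of the $\Delta_j$ at $x$ are bounded.

The subgroup of $G$ preserving $\Delta_j$ has bounded index. By Lemma~\ref{rank}, its image in $\Aut(\Delta_j)$ has order at most a bounded multiple of $q^{n-1}$. So the subgroup fixing $\Delta_j$ pointwise has order at least $q'$. It acts faithfully on the normal direction, and therefore every $G$-invariant rational function has order divisible by $q'$ along $\Delta_j$. Hence the map $\ZZ^N\to(\ZZ/q')^J$ given by $(a_{ij})$ factors through the group generated by the characters of the $f_i$, which is generated by $n$ elements. All minors of size $n+1$ of $(a_{ij})$ are thus divisible by $q'$. Being bounded, they vanish.

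So the image $M$ of $(a_{ij})\colon\ZZ^N\to\ZZ^J$ has rank at most $n$. The images $u_i$ of the basis vectors generate a pointed semigroup $S\subset M$. A splitting of $\ZZ^N\to M$ assigns to each $u\in M$ a Laurent monomial $\chi^u$ in the $f_i$. By normality, $\chi^{u_i}/f_i$ is a unit at $x$. We obtain a surjection $\CC[[S]]\to\widehat\OO_{X,x}$ from a domain of dimension at most $n$, which must be an isomorphism. In particular $S$ is saturated. Finally, $G$ acts on the $\chi^u$ through a homomorphism $G\to T$. It is injective, so its image is $T[q]$.
\end{proof}

We keep the notation of this proof. Let $U\subset X$ be the set of smooth points with trivial stabilizer. Near $x$ it corresponds to $T\subset X_S$, and the $\Delta_j$ correspond to the toric divisors. Let $\Omega\subset T$ be the set where all $|\chi^{u_i}|$ are less than a small constant. It is stable under the maximal compact subgroup of $T$ and is homotopy equivalent to it. We regard $\Omega$ also as a subset of $U$.

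\begin{lemma}\label{open}
The prime divisors of $X$ contained in $X\setminus U$ are the $\Delta_j$, and $\Omega\hookrightarrow U$ is a $p$-equivalence.
\end{lemma}

\begin{proof}
We first note that the strata form a Whitney stratification. Embed $X$ equivariantly in a $G$-module $V$. A stratum $Z$ with stabilizer $H$ is open in $Y^H$ for a Whitney stratum $Y$, and its tangent spaces are $(T_yY)^H$. Taking $H$-invariants commutes with limits of $H$-stable subspaces, and the secant lines of $\overline Z$ lie in $V^H$. So the Whitney conditions pass from $Y$ to $Z$. By the frontier condition, the closure of every stratum contains a closed stratum. Hence the closure of every component of every stratum contains $x$. This gives the first claim.

Let $\iota\colon U\hookrightarrow X$. The sheaves $R^i\iota_*\FF$ are locally constant along the strata. On a Zariski neighbourhood $X^\circ$ of $x$, the $\chi^u$ are invertible on $U\cap X^\circ$, and they define a map from the constant sheaf $\bigwedge^i(M\otimes\FF)$ to $R^i\iota_*\FF$. By Lemma~\ref{local}, it is surjective near $x$. If $Z$ is a component of a stratum, it follows that $R^i\iota_*\FF$ is constant on $Z\cap X^\circ$. It is then constant on $Z$, since $\pi_1(Z\cap X^\circ)\to\pi_1(Z)$ is onto. Proposition~\ref{topology}~$(i)$ now gives $H^*(X;R^i\iota_*\FF)=(R^i\iota_*\FF)_x=H^i(\Omega;\FF)$, and we conclude by the Leray spectral sequence.
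\end{proof}

The next proposition is the main step. Its use of pluricanonical forms pulled back from the base of a fibration follows the ideas of Bogomolov and Campana, see \cite{Cam}.

\begin{proposition}\label{fixed}
There is an isomorphism $X\simeq X_S$ that identifies $G$ with $T[q]$.
\end{proposition}

\begin{proof}
\emph{Step 1: a chart made of units.} By Lemma~\ref{open}, the residues along the $\Delta_j$ are injective on $H^1(U;\QQ)$, which is therefore of type $(1,1)$. By Lemma~\ref{units}, the group $\OO(U)^*/\CC^*$ is a sublattice of finite index $a$ of $H^1(\Omega;\ZZ)=M$. For $u$ in this sublattice, let $w_u$ be the unique unit on $U$ such that $w_u/\chi^u$ is regular at $x$ with value $1$. This quotient is $G$-invariant by uniqueness. For any $u\in M$, define germs at $x$ by
\[
\theta_u=(w_{au}/\chi^{au})^{1/a},\quad \theta_u(x)=1,\qquad w_u=\theta_u\chi^u .
\]
The $w_u$ are multiplicative in $u$, and they define another equivariant analytic isomorphism of $(X,x)$ with the germ of $X_S$. From now on we identify the characters of $T$ with the $w_u$, and we take $\Omega$ in this chart.

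Let $K=\CC(X)$ and $K'=K(w_u\mid u\in M)$. The extension $K'/K$ is finite abelian. It is unramified along every prime divisor of $X$, since $w_u^a$ is a unit on $U$ and $\theta_u^a$ is a unit along the $\Delta_j$. The group $G$ acts on $K'$, and $(K')^G$ is generated over $K^G$ by the $\theta_u$. The subgroup of $G$ fixing $\Delta_j$ pointwise has order $q$. Therefore
\begin{equation}\label{divisible}
v(f)\in q\ZZ\quad\text{for all non-zero } f\in (K')^G \text{ and all extensions $v$ of }\ord_{\Delta_j}\text{ to }K'.
\end{equation}

\emph{Step 2: splitting the cover.} Let $Y$ be the normalization of $T$ in $K'$. The elements of $\OO(Y)$ are meromorphic germs that are integral over $\OO(T)$. After shrinking $\Omega$, they define a $G$-equivariant holomorphic section $\Omega\to Y$. Let $T_0$ be as in Theorem~\ref{kawamata}, and write $T=T_0\times T_1$, with $d=\dim T_1=\bar\kappa(Y)$. In the fundamental group of the complement of the branch locus, $\pi_1(T_0)$ is central. The section lifts an orbit of the maximal compact subgroup of $T_0$, so $\pi_1(T_0)$ fixes one sheet of $Y$. Since $Y$ is irreducible, it fixes all of them. Hence $Y=T_0\times Y_1$, where $Y_1$ is finite over $T_1$ and $\bar\kappa(Y_1)=d$. The subgroup $T_0[q]\subset G$ acts on $Y$ by translations on the first factor, since it does so on the section. So $G$ acts on $Y_1$ through $T_1[q]$, and this action is free.

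\emph{Step 3: we have $d=0$.} Assume $d>0$. Let $V$ be a smooth projective compactification of a resolution of $Y_1/G$, with simple normal crossing boundary $B$. Since $Y_1\to Y_1/G$ is \'etale, $K_V+B$ is big. By Theorem~\ref{hmx}, for some $\ell>0$ there is a non-zero section $\eta$ of $\ell(K_V+B)$ vanishing along $B$ to order at least $\varepsilon\ell$. Write $\eta=h\,\omega_1^{\otimes\ell}$, where $\omega_1$ is an invariant volume form on $T_1$ and $h\in\CC(V)\subset(K')^G$.

Let $v$ be a divisorial valuation of $K'$, and let $v(B)$ be its value on a local equation of $B$ at its centre on $V$. Since $V\setminus B$ is proper over $T_1/T_1[q]$, we have $v(B)=0$ if and only if $v$ vanishes on all characters of $T_1$. In that case $\eta$ is regular at $v$ as a section of $(\Omega^d)^{\otimes\ell}$. In all cases it is regular at $v$ as a section of $\Omega^d(\log)^{\otimes\ell}$, and as such it vanishes to order at least $\varepsilon\ell\,v(B)$. If $v$ lies over a prime divisor of $U$, then $v(B)=0$. For the valuations over a given $\Delta_j$, either $v(B)=0$ for all of them, or $v(B)\ge q$ for all of them by \eqref{divisible}. The second case occurs for some $j$, because $S$ is pointed and $d>0$.

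Let $e=[K':K]$. The form $\omega_1$ is defined over $K$, so the product of the conjugates of $\eta$ is $N_{K'/K}(h)\,\omega_1^{\otimes e\ell}$. By the above, it is a non-zero section of $\Omega^d_{\overline X}(\log D)^{\otimes e\ell}$, and it vanishes along some $\Delta_j$ to order at least $(\varepsilon q-1)e\ell$. For large $q$, this contradicts Lemma~\ref{bounded}~$(iv)$.

So $d=0$ and $K'=\CC(T)$. The Galois group of $K'/K$ is a finite subgroup of $T$, and so it preserves $\Omega$. It fixes the functions $f_i\in K$, which separate the points of $\Omega$. Hence $K=K'$, and the $w_u$ define a birational morphism $\psi\colon U\to T$.

\emph{Step 4: conclusion.} Let $Z=\{f=0\}$ be a prime divisor of $T$, with $f$ irreducible. Assume that no prime divisor of $U$ dominates $Z$. Choose characters $t_1,\dots,t_{n-1}$ that are algebraically independent on $Z$, and consider
\[
\omega=d\log f\wedge d\log t_1\wedge\dots\wedge d\log t_{n-1}.
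\]
This form has at most simple poles on any smooth model. A prime divisor of $U$ on which $f$ vanishes has image of dimension at most $n-2$ in $T$, so the residue of $\omega$ along it is zero. Thus $\omega$ is a logarithmic form, regular on $U$. It has a pole along $Z$, so it is not proportional to the invariant volume form of $T$. Hence $b_n(U)\ge2$, which contradicts Lemma~\ref{open}.

So every prime divisor of $T$ is dominated by one of $U$, and $\OO(U)=\CC[M]$. The ring $\OO(X)$ consists of the elements of $\OO(U)$ that are regular along the $\Delta_j$. By Step~1, this is $\CC[S]$.
\end{proof}

We now remove the assumption that there is a fixed point. From here on $X$ is a single variety. The uniformity in Proposition~\ref{fixed} is needed for its fibres over a torus.

\begin{proposition}\label{normal}
Let $X$ be a normal affine variety of dimension $n$ such that $H^1(X;\QQ)$ is of type $(1,1)$. Let $G\simeq(\ZZ/q)^n$ be a subgroup of $\Aut(X)$, with $q$ large. Then $X$ is toric, with an acting torus that contains every finite commutative subgroup of $\Aut(X)$ containing $G$.
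\end{proposition}

\begin{proof}
Passing to a subgroup, we may assume that $G$ acts trivially on $H^1(X;\ZZ)$. We use the notation of Proposition~\ref{topology}, and we choose a subgroup $H_1\simeq(\ZZ/q')^c$ of $H$, where $c=n-s$. By Lemma~\ref{units}, a basis of $\OO(X)^*/\CC^*$ defines a morphism $\pi\colon X\to T'=\GM^s$ that is an isomorphism on $H^1$. The group $\Aut(X)$ acts compatibly on the variety $T'$. Here $G$ acts by translations, and $H$ acts trivially. By Lemma~\ref{free}~$(ii)$, the map $Z_0\to T'$ is a $p$-equivalence, hence dominant, and the image of $G$ contains $T'[q']$. A non-zero Laurent polynomial of bounded degree cannot vanish on a coset of $T'[q']$. Therefore:
\begin{equation}\label{principle}
\text{a $G$-stable proper closed subset of $T'$ of bounded degree is empty.}
\end{equation}

Let $T''$ be the normalization of $T'$ in the algebraic closure of $\CC(T')$ in $\CC(X)$. By \eqref{principle} it is \'etale over $T'$, so it is a torus. Its characters are units on $X$, so $T''=T'$. Hence the general fibre of $\pi$ is normal and irreducible of dimension $c$. By \eqref{principle} again, this holds for every scheme-theoretic fibre $X_t$, and all fibres have the same Euler characteristic. If $c=0$, then $\pi$ is bijective, and so an isomorphism. In this case we put $U=X$ and pass to the last paragraph.

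The morphism $\pi$ is smooth at the smooth points of $X_t$. An element of $H_1$ acting trivially on $X_t$ acts trivially on the tangent space of $X$ at such a point, so it is trivial. Thus $H_1$ acts faithfully on every fibre. The general fibre meets $Z_0$, so it is contractible by Proposition~\ref{fixed}. Hence every fibre has Euler characteristic one, and the $p$-group $H_1$ has a fixed point on it. So Proposition~\ref{fixed} applies to all fibres. It also applies to the geometric generic fibre, because the algebraic closure $\bar k$ of $k=\CC(T')$ is isomorphic to $\CC$.

Let $U\subset X$ be the set of points with trivial stabilizer in $H_1$. It meets each fibre in its open orbit. The Galois group of $\bar k/k$ acts on the lattice $M=\OO(U_{\bar k})^*/\bar k^*$ through a finite group. It acts trivially on $M/q'M=\operatorname{Hom}(H_1,\CC^*)$, and so on $M$. By Hilbert's Theorem~90, a basis of $M$ lifts to $H_1$-semi-invariant units $w_1,\dots,w_c$ on $U_k$, and $\OO(X_k)=k[S]$ for a saturated semigroup $S\subset M$. Every prime divisor of $X$ that does not dominate $T'$ is the pullback of a prime divisor of $T'$, and so is principal. Multiplying the $w_i$ by elements of $k^*$, we may assume that they are units on $U$.

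The morphism $(w_1,\dots,w_c,\pi)\colon U\to\GM^c\times T'$ is birational. On each fibre it is, up to translation, a homomorphism of tori that is injective on the $q'$-torsion, hence an isogeny. By Zariski's main theorem it is an isomorphism. All prime divisors in $X\setminus U$ dominate $T'$, so $\OO(X)=\OO(U)\cap k[S]=\OO(T')\otimes\CC[S]$.

Thus $X$ is toric, with acting torus $T$ and open orbit $U$. Let $G_1\supset G$ be finite and commutative. It commutes with $H_1$, so it preserves $U$ and embeds into $\Aut(U)=T\rtimes\GL_n(\ZZ)$. A subgroup of bounded index of $G$ lies in $T$, so $T[q']\subset G$. The linear parts of the elements of $G_1$ are then congruent to the identity modulo $q'$. Hence $G_1\subset T$.
\end{proof}

It remains to descend the torus from the normalization.

\begin{proposition}\label{nonnormal}
Let $X$ be an affine variety with normalization $\nu\colon\widetilde X\to X$. Assume that $\widetilde X$ has an acting torus $T$ such that $T[q]\subset\Aut(X)$, with $q$ large. Then $T\subset\Aut(X)$.
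\end{proposition}

\begin{proof}
All acting tori of $\widetilde X$ are conjugate \cite{Dem}, so we may assume that $q$ is large with respect to the semigroup of $\widetilde X$. We start with two observations.

(a) \emph{A $T[q']$-stable constructible subset of $\widetilde X$ that is chosen independently of $T$ is $T$-stable.} It suffices to treat an irreducible closed subset $W$. Let $O$ be the orbit containing its general point. Then $(\ZZ/q')^{\dim O}$ acts faithfully on $W$, so $W=\overline O$ by Proposition~\ref{topology}.

(b) \emph{Every fibre of $\nu$ lies in one orbit.} The fibres have bounded cardinality. So for two points of a fibre, the $q'$-torsion of the stabilizer in $T$ of either one fixes the other. These stabilizers belong to a fixed finite set of subtori, so they are equal. In a normal affine toric variety, the stabilizer determines the orbit.

Let $A=\OO(\widetilde X)$ and $B=\OO(X)$, and let $\pp$ be an associated prime of the $B$-module $A/B$, with zero set $Z$. After decreasing $q$, we may assume that $T[q]$ preserves $\pp$. Apply (a) to the preimage of the largest smooth open subset of $Z$ over which $\nu^{-1}(Z)_{\mathrm{red}}$ is \'etale. With (b), we find that a single orbit $O$ lies over the general point of $Z$, and that $O\to\nu(O)$ is finite \'etale. So $A_\pp$ is the local ring of $\widetilde X$ along $O$; let $I$ be its maximal ideal. By primary decomposition, $B$ is the intersection over all such $\pp$ of the rings $A\cap(B_\pp+I^j)$, for some $j$ depending only on $X$. It is thus enough to show that the image $C$ of $B_\pp$ in $A_\pp/I^j$ is $T$-stable.

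Identify $O$ with the torus $T/T_O$, where $T_O$ is its stabilizer. The components of $O\times_{\nu(O)}O$ are finite \'etale over $O$, so they are translates of subtori of $O\times O$. Their Lie algebras are graphs of rational matrices with bounded denominators, and these matrices form a finite group. Each component is stable under the diagonal action of $T[q']$. So, after decreasing $q'$, the matrices are congruent to the identity modulo $q'$, and they are trivial. Hence $\CC(Z)=\CC(O)^F$ for a finite subgroup $F\subset O$, whose cosets are the fibres of $\nu|_O$.

A splitting $T=O\times T_O$ gives $A_\pp/I^j=\bigoplus_w\CC(O)\chi^w$, where $w$ runs over a finite set of characters of $T_O$. They are distinct on $T_O[q]$, so $C=\bigoplus_w C_w\chi^w$, with $C_0=\CC(O)^F$. The space $C_w$ is spanned over $C_0$ by the coefficients $b_w\in\OO(O)$ of the elements $b\in B$. Fix $w$, and for $t\in O$ let
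\[
L(t)=\{(b_w(ft))_{f\in F}\mid b\in B\}\subset\CC^F .
\]
We claim that $L(t)$ does not depend on $t$. It is then $F$-stable, so it is spanned by characters of $F$. By Galois descent, $C_w$ is then spanned over $C_0$ by characters of $O$, and the proposition follows.

To prove the claim, for $z\in X$ add up the dimensions of the images of $B$ in $\bigoplus_{y\in J}A/\mm_y^i$, over all $J\subset\nu^{-1}(z)$ and $i\le j$. This is an $\Aut(X)$-invariant constructible function of $z$, so by (a) it is constant on $\nu(O)$. Each of these images is graded by the characters of $T_O$, and the dimension of each graded piece is lower semicontinuous on $O$. So all these dimensions are constant. Taking $i$ to be one more than the $I$-adic order of $\chi^w$, we see that every coordinate projection of $L(t)$ has constant rank.

Hence $L(t)$ is the row space of a matrix over $\OO(O)$ that has an identity block and whose minors are all zero or nowhere zero, that is, scalar multiples of monomials. Consider the bipartite graph of its non-zero entries. A chordless cycle gives a minor that is a sum of two terms, and these must have the same exponent. Chordless cycles generate all cycles, so the exponent of an entry is the difference of a weight of its column and a weight of its row. The exponents of the non-zero Pl\"ucker coordinates of $L(t)$ therefore have the form $e_J=e+\sum_{f\in J}e_f$, for $J\subset F$. Since $L(ft)$ is obtained from $L(t)$ by permuting the coordinates, $e_{fJ}-e_J$ does not depend on $J$. It is a homomorphism from $F$ to a lattice, so it is zero. Averaging over $F$ shows that $e_J$ does not depend on $J$. This proves the claim.
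\end{proof}

The hypothesis on $H^1$ in Proposition~\ref{normal} is essential, as the following example shows. It relies on Danielewski's fibre product trick and works over any $\KK$.

\begin{example}\label{fourfold}
Let $(E,o)$ be an elliptic curve and write $\OO(i)=\OO_E(io)$. For $a,b\ge2$, two sections without common zeros give an exact sequence
\[
0\to\OO\to\OO(a)\oplus\OO(b)\to\OO(a+b)\to0 .
\]
Its twists split after pullback to any affine variety over $E$. On such a variety, the pullback of $\OO(i)\oplus\OO(j)$ therefore depends only on $i+j$.

Let $J\to E$ be a non-trivial torsor under $\OO(-1)$. It is the complement of an ample section in a ruled surface, so it is affine. Let $X$ be the total space of $\OO(1)\oplus\OO$ over $J$. Let $J_m$ and $X_m$ be the pullbacks of $J$ and $X$ under multiplication by $m$ on $E$. The group $E[m]\times\GM^2$ acts faithfully on $X_m$. The surface $J_m$ is affine and is a torsor under $\OO(-m^2)$.

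The fourfold $X_m$ is the total space of $\OO(m^2)\oplus\OO\simeq\OO(-1)\oplus\OO(m^2+1)$ over $J_m$. Torsors under line bundles over an affine variety are trivial, so $X_m$ is the total space of $\OO(m^2+1)$ over $J_m\times_EJ$. Projecting to $J$ instead, it is the total space of $\OO(-m^2)\oplus\OO(m^2+1)\simeq\OO(1)\oplus\OO$ over $J$. Thus $X_m\simeq X$. So $(\ZZ/m)^4$ acts faithfully on $X$ for every $m$, although $X$ dominates $E$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume first that $\KK=\CC$. If $m$ is large, then so is the largest prime power $q$ dividing $m$. Statement (1) follows from Proposition~\ref{topology} applied to $G[q]$. For (2), the group $\Aut(X)$ acts on the normalization $\widetilde X$. By Lemma~\ref{units} and Proposition~\ref{normal}, $G$ lies in an acting torus $T$ of $\widetilde X$, so $G=T[m]$. By Proposition~\ref{nonnormal}, $T$ acts on $X$.

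In general, $X$ is defined over a countable algebraically closed subfield $k_0\subset\KK$ of finite transcendence degree. Embed $k_0$ in $\CC$ and take $m_0$ from the resulting complex variety. Any given $G$ is defined over a countable algebraically closed extension of $k_0$ in $\KK$, and this extension embeds in $\CC$ over $k_0$. This proves (1). The conclusion of (2) says that the locus where $G$ acts freely on $\widetilde X$ is a torus, that $G$ acts on it by translations, and that all translations preserve $\OO(X)$. These properties are invariant under extension of algebraically closed fields.

The last statement follows by multiplying Example~\ref{fourfold} by $\AF^{n-4}$.
\end{proof}

\section{Proof of Theorem B}

In Example~\ref{fourfold}, the closed stratum $J_m$ varies with $m$. The next proposition shows that this is unavoidable. Its holomorphic analogue is false, since the universal vector extension of an elliptic curve is a Stein surface with free actions of all the groups $(\ZZ/m)^2$.

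\begin{proposition}\label{abelian}
Let $Z$ be a smooth affine variety of dimension $s$ with free actions of $(\ZZ/q)^s$ for infinitely many prime powers $q$. Then $H^1(Z;\QQ)$ is of type $(1,1)$.
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to Q$ be the quasi-Albanese morphism. It is an isomorphism on $H^1(\,\cdot\,;\ZZ)$, and $Q$ is an extension of an abelian variety $A$ of dimension $g$ by a torus of dimension $t$. Assume $g>0$. By Lemma~\ref{free}, we have $s=2g+t$, and for arbitrarily large $q'$ the action of $G=Q[q']$ lifts to $Z$, with $\pi$ a $p$-equivalence. The largest Zariski open subset of $Q$ over which $\pi$ is smooth and topologically locally trivial is non-empty \cite{Ve}. It is stable under all these groups, so it equals $Q$.

Let $K\subset Q$ be the maximal compact subgroup, a real torus of dimension $s$. Then $Z_K=\pi^{-1}(K)$ is an oriented manifold of dimension $s+2g$, homotopy equivalent to $Z$. So $H^{2g}_c(Z_K;\ZZ)\simeq H_s(Z;\ZZ)$ has rank one. Fix a non-torsion class $\alpha_0$ in it. The transfer $H_s(K/G)\to H_s(K)$ is an isomorphism, and $Z_K/G\to K/G$ is a $p$-equivalence. By Poincar\'e duality, $\alpha_0$ is therefore pulled back from $Z_K/G$, over $\ZZ_{(p)}$. But the pullback $H^{2g}(K/G)\to H^{2g}(K)$ is divisible by $q'$. So the image of $\alpha_0$ in $H^{2g}(Z;\ZZ)$ modulo torsion is divisible by arbitrarily large integers, and
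\begin{equation}\label{vanishing}
\alpha_0\ \text{ maps to zero in }H^{2g}(Z;\QQ).
\end{equation}

Compactify $Q$ to the fibre product $\overline Q$ over $A$ of $t$ bundles $\mathbb P(\OO\oplus L_i)$, with $L_i\in\operatorname{Pic}^0(A)$. The zero sections give nef classes $F_1,\dots,F_t$. Topologically $\overline Q=A\times(\mathbb P^1)^t$, and $F_1\cdots F_t$ is dual to $A\times\{(1,\dots,1)\}$. So this product comes from $H^{2t}_c(Q)$. By blowing up a projective closure of the affine variety $Z$ along its boundary, we obtain a smooth projective compactification $W$ that maps to $\overline Q$ and has an ample class $h$ with $h|_Z=0$. Let $W^\circ\subset W$ be the preimage of $Q$, and let $F$ be the pullback of $F_1\cdots F_t$. Since $F$ comes from $H^{2t}_c(W^\circ)$, it kills every class that vanishes on $W^\circ$.

The sheaves $R^i\pi_!\QQ$ are locally constant, so
\[
H^{2g}(W^\circ,W^\circ\setminus Z;\QQ)=H^{2g}(Q;R\pi_!\QQ)=H^{2g}_c(Z_K;\QQ)=\QQ\,\alpha_0 .
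\]
The integral of $\alpha_0$ over a fibre of $\pi$ is non-zero, because its Poincar\'e dual has non-zero degree over $K$. Hence this mixed Hodge structure is of type $(g,g)$. The image of $\alpha_0$ in $H^{2g}(W^\circ;\QQ)$ therefore lifts to a rational class $\alpha$ of type $(g,g)$ on $W$.

The product of $\alpha_0$ with a class on $W^\circ$ depends only on the restriction of that class to $Z$. We have $h|_Z=0$, and $\alpha|_Z=0$ by \eqref{vanishing}. So $\alpha h$ and $\alpha^2$ vanish on $W^\circ$, and $F\alpha h=F\alpha^2=0$. On the other hand $F\alpha\ne0$, since its product with the class of a point of $A$ is the integral of $\alpha$ over a fibre. This contradicts Theorem~\ref{descent}. Hence $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose subgroups $G_i\simeq(\ZZ/q_i)^n$ of $\Gamma$, where the $q_i$ are increasing prime powers. We claim that $G_i$ lies in an acting torus of $X$ for large $i$. These data are defined over a countable field, so as in the proof of Theorem~\ref{thmA} we may assume $\KK=\CC$ while proving the claim. We may also assume that $q_1$ is large.

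Let $Z$ be the closed stratum of $G_1$ on the normalization $\widetilde X$. By Proposition~\ref{topology}, it is smooth and connected of dimension $s=b_1(\widetilde X)$, and $H^1(\widetilde X;\QQ)\simeq H^1(Z;\QQ)$. Since $\Gamma$ is commutative, it preserves $Z$. For large $i$, apply Proposition~\ref{topology} to $G_i$ and to the fixed filtration
\[
Z\subset Z\cup\widetilde X_0\subset Z\cup\widetilde X_1\subset\dots\subset\widetilde X .
\]
The closed stratum lies in $Z$ and has dimension $s$, so it is $Z$. Hence $(\ZZ/q_i')^s$ acts freely on $Z$, with $q_i/q_i'$ bounded. By Proposition~\ref{abelian}, $H^1(\widetilde X;\QQ)$ is of type $(1,1)$. The claim now follows from Propositions~\ref{normal} and~\ref{nonnormal}.

So $G_i=T[q_i]$ for some $i$ and some acting torus $T$. The open orbit in $\widetilde X$ is the locus where $G_i$ acts freely. Hence $\Gamma$ preserves it, and embeds into $T\rtimes\GL_n(\ZZ)$. Each $G_j$ has a subgroup of bounded index in $T$, so $\Gamma\cap T$ is dense in $T$. Thus $\Gamma$ centralizes $T$, and $\Gamma\subset T$. For the last statement, note that the torsion subgroup of an acting torus is isomorphic to $(\QQ/\ZZ)^n$.
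\end{proof}

We close with a conjugacy theorem, and with characterizations of the affine space and of the algebraic torus.

\begin{corollary}
Let $X$ be a normal complex affine variety of dimension $n$.
\begin{enumerate}[$(i)$]
\item If $X$ is toric and $m$ is large, then all subgroups of $\Aut(X)$ isomorphic to $(\ZZ/m)^n$ are conjugate.
\item If $X$ is smooth with non-zero Euler characteristic, and $(\ZZ/m)^n$ acts faithfully on $X$ for infinitely many $m$, then $X\simeq\AF^n$.
\item If $X$ is smooth and $(\ZZ/m)^n$ acts freely on $X$ for infinitely many $m$, then $X\simeq\GM^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement $(i)$ follows from Theorem~\ref{thmA} and the conjugacy of acting tori \cite{Dem}. In $(ii)$, Proposition~\ref{topology} shows that $X$ has the rational cohomology of $(S^1)^s$, so $s=0$. In $(iii)$, Proposition~\ref{abelian} applies to $X$. In both cases $X$ is toric by Proposition~\ref{normal}, so $X\simeq\AF^{n-s}\times\GM^s$. Finally, $T[q]$ acts freely on this variety only if $s=n$.
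\end{proof}

\end{document}
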